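\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\CM}{\mathcal{M}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\og}{\omega}
\newcommand{\sbb}{\subseteq}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ms}{\medskip}
\newcommand{\nin}{\noindent}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\acl}{acl}

\title{Tree properties of forking formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the formulas witnessing forking can be as complicated as the ambient class of theories allows. From any theory $T_0$ and any formula $\varphi_0$ of $T_0$ we build a theory $T$ with the same tree properties (TP, TP$_1$, TP$_2$) as $T_0$. In $T$ there is an instance of Kim-dividing such that every dividing formula witnessing it has a conjunction with all the consistency patterns of $\varphi_0$. In particular, the simple Kim-forking conjecture of Baldwin, Freitag and Mutchnik is false, already for $\omega$-categorical NSOP$_1$ theories. The theory $T$ comes from a Hrushovski construction whose predimension is not submodular. In the Appendix, we prove the inequality that takes the place of submodularity.
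\end{abstract}

\maketitle

\section{Introduction}

The tree property comes in two kinds. A theory has TP just in case it has TP$_1$ or TP$_2$ \cite[Thm III.7.11]{sh90}; a proof by tree indiscernibles is worked out in \cite{kks}. Each of the three resulting classes has its own theory of independence. Forking is well behaved in theories without TP, that is, in simple theories. Kim-forking is well behaved in theories without TP$_1$ \cite{kr20}, which are the NSOP$_1$ theories \cite{kim10,mu26} and also the NSOP$_3$ theories \cite{ch26}. Forking over models agrees with dividing in theories without TP$_2$ \cite{ck12}.

For each class it has been conjectured that dependence is always witnessed by a formula from a smaller class. The oldest such statement is the \emph{stable forking conjecture} of Hart, Kim and Pillay (see \cite{kim01}), which asks for a stable witness to forking in a simple theory. Chernikov \cite{ch14} asked for an NIP witness in an NTP$_2$ theory. Freitag and Mutchnik \cite{fm26} recently refuted the stable forking conjecture, using modules over a division ring built from the random graph. Their theory is simple, so every formula in it is \emph{simple}, i.e. does not have the tree property. It therefore leaves untouched the following conjecture of Baldwin, Freitag and Mutchnik \cite{bfm}, which puts NSOP$_1$ and simplicity in the places of simplicity and stability.

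\begin{conj}[simple Kim-forking conjecture]\label{skf}
Suppose $T$ is NSOP$_1$, $M\vDash T$, and $\tp(a/Mb)$ Kim-forks over $M$. Then there is a simple $L(M)$-formula $\varphi(x;y)$ such that $\vDash\varphi(a;b)$ and $\varphi(x;b)$ Kim-forks over $M$.
\end{conj}

\nin A version with infinitely many variables is proved in \cite{bfm} for all NSOP$_1$ theories, and instances of the conjecture are obtained there under further assumptions on Morley sequences. See \cite{mu26b} for a summary.

In this paper we show that Conjecture \ref{skf} is false. More generally, no statement of this kind holds in any of the three classes, for any restriction on the consistency patterns of the witness and its conjunctions that is not already true of all formulas in the class. Say that a formula $\psi$ \emph{reproduces} a formula $\varphi_0$, possibly of another theory, if each family of instances of $\varphi_0$ is matched by a family of instances of $\psi$ with exactly the same consistent subfamilies. (See Definition \ref{repro}.)

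\begin{thm}\label{main}
Let $T_0$ be a complete theory and $\varphi_0$ a partitioned formula of $T_0$. There is a complete theory $T$ with the following properties.
\begin{enumerate}
\item Each of TP, TP$_1$, TP$_2$ and SOP$_n$ $(n\geq 3)$ holds in $T$ iff it holds in $T_0$. If $T_0$ is $\og$-categorical, then so is $T$.
\item For every $M\vDash T$ there are elements $a,b$ such that $\tp(a/Mb)$ Kim-divides over $M$ and the following holds. If $\varphi(x;y)$ is any $L(M)$-formula such that $\vDash\varphi(a;b)$ and $\varphi(x;b)$ divides over $M$, then some conjunction $\bigwedge_{j\leq k}\varphi(x;y_j)$ reproduces $\varphi_0$.
\end{enumerate}
\end{thm}

If $\varphi_0$ has the tree property or the independence property, then so does $\varphi$ itself (Theorem \ref{pattern} and Corollary \ref{inherit}). Taking for $T_0$ the theory $T^*_{\mathrm{feq}}$ of parameterized equivalence relations refutes Conjecture \ref{skf}. Taking a simple $T_0$ shows that forking in simple theories need not be witnessed even by a low formula. Our construction uses an irrational weight, and we make no claim about theories of finite rank.

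The models of $T$ consist of points, edges between points, and blocks, which are sets of points. An edge costs one unit of predimension, so it is an instance of forking. Each block that contains both ends of the edge refunds this unit. Edges inside a block are thus free, and we let them follow $\varphi_0$ in a model of $T_0$ attached to the block. The block is not algebraic over two of its points, so a pair of points does not remember it. Over a given base, all the generic edges have one type, and all the generic non-edges are independent. A formula that separates the former from the latter must then see the whole pattern inside a block.

The general method is that of Hrushovski's $\og$-categorical pseudoplane \cite{hr88}, exposited in \cite{wa94}. From it we take the predimension, the control function and the choice of the irrational weight. The usual predimensions give CM-trivial theories, where there are positive results on stable forking \cite{pw13}. Our refund imitates the free pseudospace of Baudisch and Pillay \cite{bp00}, in which a line accounts for the incidences between its points and its planes; compare also Evans' ample structures \cite{ev03}. For the predimension to be additive on free amalgams, the refund must be paid once for \emph{each} block through an edge. This destroys submodularity. Proposition \ref{key} shows that the submodular inequality survives when one of the two sets is closed, and this is enough.

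Section \ref{notation} fixes notation and quotes the facts we use. In section \ref{frames} we study the underlying structures of points and blocks. In section \ref{theory} we define $T$ and prove part (1) of Theorem \ref{main}. In section \ref{apps} we prove part (2) and draw the consequences. The Appendix contains the counting arguments.

\section{Notation and conventions}\label{notation}

We work in a monster model $\CM$ of a complete theory, and all other sets are small. Lower case letters $a,b,x,y$ denote finite tuples, and juxtaposition denotes union. Sets are enumerated when we speak of their types. We write $|T|$ for the cardinality of the language of $T$, taken to be at least $\aleph_0$. Finitely many sorts can be merged into one, so we assume that the given theory $T_0$ is one-sorted.

\subsection{Tree properties}

We follow the terminology of \cite{kks}. A formula $\varphi(x;y)$ has \emph{$k$-TP} if there are parameters $(b_\eta)_{\eta\in{}^{\og>}\og}$ such that the instances along each branch are consistent, while the instances at any $k$ siblings are inconsistent. It has \emph{$k$-TP$_2$} if there is an array $(b_{ij})_{i,j<\og}$ such that the instances in each row are $k$-inconsistent, while every choice of one instance from each row is consistent. A formula with $k$-TP$_2$ has $k$-TP, and a formula is \emph{simple} if it has $k$-TP for no $k$. By \cite[Lemma 5.6, Prop.~5.7]{kks} and compactness, a theory has TP$_2$ iff some formula has $k$-TP$_2$ for some $k$, and the array may be taken to have any number of rows, which are mutually indiscernible.

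A theory has TP$_1$ iff it has SOP$_1$ \cite{kim10,mu26}. We will use these properties only through Facts \ref{KR} and \ref{CR}. For $n\geq3$, a theory is NSOP$_n$ iff for every indiscernible sequence $(a_i)_{i<\og}$ there are $(a'_i)_{i\in\mathbb{Z}/n}$ with $a'_ia'_{i+1}\equiv a_0a_1$ for all $i$. By compactness this also holds for infinite tuples, and over parameters.

\begin{dfn}\label{repro}
A formula $\psi(x;z)$ of $T$ \emph{reproduces} a formula $\varphi_0(x_0;y_0)$ of $T_0$ if, for every family $(\beta_i)_{i\in I}$ in a model of $T_0$, there is a family $(b_i)_{i\in I}$ in a model of $T$ such that for all $J\sbb I$,
\[ \{\psi(x;b_i)\mid i\in J\}\text{ is consistent}\iff \{\varphi_0(x_0;\beta_i)\mid i\in J\}\text{ is consistent}. \]
\end{dfn}

\subsection{Independence}

Let $M$ be a model. A formula $\varphi(x;b)$ \emph{Kim-divides} over $M$ if its instances are inconsistent along a Morley sequence of some global $M$-invariant extension of $\tp(b/M)$. It \emph{Kim-forks} if it implies a disjunction of Kim-dividing formulas. A tuple $a$ is \emph{Kim-independent} from $b$ over $M$ if no formula of $\tp(a/Mb)$ Kim-forks over $M$. We call two tuples \emph{coheir independent} over $M$ if the type of one of them, over $M$ and the other, is finitely satisfiable in $M$.

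\begin{fact}[\cite{kr20}]\label{KR}
In an NSOP$_1$ theory the following hold over any model $M$, for tuples of any length.
\begin{enumerate}
\item Kim-forking formulas Kim-divide. Kim-independence is symmetric, and it follows from coheir independence.
\item Suppose $a_0\equiv_M a_1$ and each of the pairs $(a_0,b_0)$, $(a_1,b_1)$, $(b_0,b_1)$ is Kim-independent over $M$. Then $\tp(a_0/Mb_0)\cup\tp(a_1/Mb_1)$ is consistent.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[\S5]{cr16}}]\label{CR}
If a theory has SOP$_1$, then there are a model $M$ and finite tuples $a_0b_0\equiv_Ma_1b_1$ such that each of the pairs $(a_0,b_0)$, $(a_1,b_1)$, $(b_0,b_1)$ is coheir independent over $M$, and $\tp(a_0/Mb_0)\cup\tp(a_1/Mb_1)$ is inconsistent.
\end{fact}

We also use the following standard facts. A theory $T$ is simple iff no finitary type over a model divides over every subset of size $\leq|T|$ of that model. If $a$ and $b$ are coheir independent over $M$, then so are $\acl(Ma)$ and $\acl(Mb)$. Sequences that are mutually indiscernible over $A$ remain so over $\acl(A)$, and their terms can be enlarged to enumerations of their algebraic closures over $A$ without losing this property. Every indiscernible sequence is a Morley sequence in a coheir over some model.

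\section{Frames}\label{frames}

We begin by fixing the constants. The following lemma is proved in the Appendix.

\begin{lem}\label{xi}
There are an irrational number $\xi$ with $149<\xi<150$ and an unbounded non-decreasing function $f\colon\og\to\mathbb{R}$ with $0\leq f(N)\leq N$ such that
\[ f(2N)\leq f(N)+p\xi+q \]
whenever $p,q$ are integers with $0\leq p\leq 2N$ and $p\xi+q>0$.
\end{lem}

\begin{dfn}
A \emph{frame} consists of two disjoint sets $P$ and $Q$ of \emph{points}, a set of \emph{blocks}, a set $E\sbb P\times Q$ of \emph{edges}, and an \emph{incidence} relation between points and blocks. We say that a point \emph{lies on} a block if it is incident with it, and that an edge lies on a block if both of its ends do. A \emph{flag} is a pair consisting of an edge and a block on which it lies. For a finite set $X$ of points and blocks we put
\[ \delta(X)=\xi\cdot\#\text{points}+250\cdot\#\text{blocks}-100\cdot\#\text{incidences}-\#\text{edges}+\#\text{flags}, \]
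where everything is counted inside $X$.
\end{dfn}

\begin{dfn}
\
\begin{enumerate}
\item A subset $X$ of a frame is \emph{full} if it contains every block on which three of its points lie. We write $X^+$ for the full set obtained by adding these blocks to $X$.
\item A frame is \emph{admissible} if any three points lie on at most nine common blocks, and $\delta(X)\geq f(|X|)$ for every finite full subset $X$.
\item A finite full subset $A$ of an admissible frame is \emph{closed} if $\delta(Y)\geq\delta(A)$ for every finite full $Y\supseteq A$.
\end{enumerate}
\end{dfn}

In (3) the inequality is automatically strict when $Y\neq A$. If $Y$ has a new point, this is because $\xi$ is irrational. Otherwise each new block has at most two points in $A$, so it adds at least $50$. Note that $\emptyset$ is closed, and that a full subset of an admissible frame is itself admissible.

Until Definition \ref{amalgam} we work inside an admissible frame. The next two statements are proved in the Appendix.

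\begin{lem}\label{outside}
Let $A$ be finite and closed, and let $v\notin A$ be a point.
\begin{enumerate}
\item $v$ lies on at most one block of $A$.
\item $v$ has at most $149$ neighbors in $A$ with which it shares no block of $A$.
\end{enumerate}
\end{lem}

Given sets $A$ and $X$, call an edge or an incidence \emph{crossing} if one of its two members is in $A\sm X$ and the other is in $X\sm A$.

\begin{prop}\label{key}
Let $A$ be finite and closed, and let $X$ be finite and full. Let $\iota$ be the number of crossing incidences, $\kappa$ the number of crossing edges that lie on no block of $AX$, and $\nu$ the number of blocks in $(AX)^+\sm AX$. Then
\[ \delta\big((AX)^+\big)-\delta(A)\ \leq\ \delta(X)-\delta(A\cap X)-(\iota+\kappa+\nu). \]
\end{prop}

\begin{lem}\label{closure}
\
\begin{enumerate}
\item If $A$ is finite and closed, $X$ is finite and full, and $X\not\sbb A$, then $\delta(X)>\delta(X\cap A)$.
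\item Among the finite full supersets of a finite set $X$ there is a unique one, $\cl(X)$, on which $\delta$ is least. It is the smallest finite closed superset of $X$, and its size is bounded in terms of $|X|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) is immediate from Proposition \ref{key}, since $\delta((AX)^+)>\delta(A)$.

(2) The size of $X^+$, and hence $\delta(X^+)$, is bounded in terms of $|X|$. Since $f$ is unbounded, the full supersets $Y$ of $X$ with $\delta(Y)\leq\delta(X^+)$ have bounded size. So $\delta$ attains a minimum on them, say at $Y$, and $Y$ is closed. If $A\supseteq X$ is finite and closed, then $Y\cap A$ is a full superset of $X$, so $Y\sbb A$ by (1). This also gives uniqueness.
\end{proof}

For an arbitrary set $A$, let $\cl(A)$ be the union of the closures of its finite subsets, and call $A$ \emph{closed} if $\cl(A)=A$. Intersections of closed sets are closed, and Lemma \ref{outside}(1) holds for all closed $A$. Lemma \ref{closure} gives the following criterion:
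\begin{equation}\label{crit}
\text{$A$ is closed iff $A$ is full and $\delta(X)>\delta(X\cap A)$ for all finite full $X\not\sbb A$.}
\end{equation}
(For the forward direction apply Lemma \ref{closure}(1) to $\cl(X\cap A)$. For the converse take $X$ to be the closure of a finite subset of $A$.) It follows that a subset of a closed set $B$ is closed in the frame $B$ iff it is closed in the ambient frame.

\begin{ntn}
For finite $X,Y$ put $d(X)=\delta(\cl(X))$ and $d(X/Y)=d(XY)-d(Y)$. This is non-negative. It is non-increasing in $Y$, by Proposition \ref{key} applied to $\cl(Y')$ and $\cl(XY)$ for $Y\sbb Y'$. For arbitrary $C$, let $d(X/C)$ be the infimum of $d(X/Y)$ over finite $Y\sbb C$.
\end{ntn}

\begin{dfn}\label{amalgam}
Let $B,C$ be admissible frames whose intersection $A$ is closed in both. An \emph{amalgam} of $B$ and $C$ over $A$ is a frame on $B\cup C$, inducing the given frames on $B$ and $C$, in which there are no crossing incidences and every crossing edge lies on a block of $A$.

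Two closed subsets $B,C$ of an admissible frame are \emph{free over $A$} if $B\cap C=A$, the set $B\cup C$ is closed, and it is an amalgam of $B$ and $C$ over $A$.
\end{dfn}

Inside the blocks of $A$, the crossing edges of an amalgam may be chosen at will.

\begin{lem}\label{AP}
Every amalgam $D$ of $B$ and $C$ over $A$ is admissible. If $A\sbb B'\sbb B$ and $A\sbb C'\sbb C$ are closed, then $B'\cup C'$ is closed in $D$.
\end{lem}

\begin{proof}
A point of $B\sm A$ and a point of $C\sm A$ can only share blocks of $A$, and by Lemma \ref{outside}(1) they share at most one. As $A$ is full in $B$ and in $C$, it follows that $B$ and $C$ are full in $D$, and that any three points lie on at most nine blocks.

Let $X\sbb D$ be finite and full. Let $t$ be the number of crossing edges in $X$ whose block is not in $X$. Each of the other crossing edges cancels against its unique flag, so
\[ \delta(X)=\delta(X\cap B)+\delta(X\cap C)-\delta(X\cap A)-t. \]
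A block outside $X$ has at most two points in $X$, so these $t$ edges lie on $t$ distinct blocks of $A$. Choose a finite closed $A_1\sbb A$ containing those blocks and $X\cap A$. Then there are at least $t$ crossing incidences between $A_1$ and $X\cap B$. If $X\not\sbb C$, Proposition \ref{key}, applied in $B$, gives $\delta(X\cap B)-\delta(X\cap A)>t$. Hence
\[ \delta(X)>\delta(X\cap C)\ \text{ if }X\not\sbb C,\quad\text{and likewise}\quad \delta(X)>\delta(X\cap B)\ \text{ if }X\not\sbb B. \]
Suppose $X$ is contained in neither side, and say $N=|X\cap C|\geq|X\cap B|$. Then $|X|\leq2N$, and $\delta(X)-\delta(X\cap C)$ is a positive number $p\xi+q$ with $0\leq p\leq 2N$. By Lemma \ref{xi}, $\delta(X)\geq f(N)+p\xi+q\geq f(|X|)$. So $D$ is admissible, and $B,C$ are closed in $D$ by \eqref{crit}.

For the last statement, apply what we have proved to the amalgam $B'\cup C$. It is admissible and $B'$ is closed in it. Now $D$ is an amalgam of $B$ and $B'\cup C$ over $B'$, so $B'\cup C$ is closed in $D$. In the same way $B'\cup C'$ is closed in $B'\cup C$.
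\end{proof}

\begin{rmk}\label{mono}
Suppose $B,C$ are free over $A$, and $A\sbb C'\sbb C$ is closed. By Lemma \ref{AP}, $B$ and $C'$ are free over $A$, and $B\cup C'$ and $C$ are free over $C'$.
\end{rmk}

Freeness can be recognized from the dimension.

\begin{lem}\label{dim}
Let $A\sbb C$ be closed, $b$ a finite set, and $B=\cl(Ab)$. If $B\cap C=A$ and $d(b/C)=d(b/A)$, then $B$ and $C$ are free over $A$.
\end{lem}

\begin{proof}
Fix $0<\gamma<1$. Take a finite $Z_0\sbb A$ with $d(b/Z_0)<d(b/A)+\gamma$, and put $X=\cl(Z_0b)$ and $Z=X\cap A$. Let $Y\sbb C$ be any finite closed set containing $Z$. Call such a pair $(X,Y)$ a \emph{$\gamma$-pair}. Every finite subset of $B\cup C$ is covered by a $\gamma$-pair. We have $X\cap Y=Z$ and
\[ d(XY)-\delta(Y)=d(b/Y)\geq d(b/A)>d(b/Z)-\gamma=\delta(X)-\delta(Z)-\gamma. \]
On the other hand, Proposition \ref{key} gives
\[ d(XY)\leq\delta\big((XY)^+\big)\leq\delta(X)+\delta(Y)-\delta(Z)-(\iota+\kappa+\nu). \]
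Thus $\iota=\kappa=\nu=0$ and $\delta(XY)-d(XY)<\gamma$. So $B\cup C$ is full and has no crossing incidences. Every crossing edge lies on a block of $B\cup C$, and this block must be in $A$ because there are no crossing incidences.

It remains to see that $B\cup C$ is closed. Let $W$ be the closure of a finite subset of $B\cup C$, and suppose that $W'=W\cap(B\cup C)$ is smaller than $W$. As $W'$ is full, $\gamma_0=\delta(W')-\delta(W)$ is positive by Lemma \ref{closure}(2). Cover $W'$ by a $\gamma$-pair $(X,Y)$ with $\gamma<\gamma_0$. Proposition \ref{key}, applied to the closed set $W$ and the full set $XY$, gives
\[ d(XY)\leq\delta\big((WXY)^+\big)\leq\delta(XY)-\gamma_0, \]
a contradiction.
\end{proof}

\begin{lem}\label{local}
Let $b$ be finite and $C$ closed. There is a countable closed $A_0\sbb C$ such that $\cl(Ab)$ and $C$ are free over $A$, for every closed $A$ with $A_0\sbb A\sbb C$.
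\end{lem}

\begin{proof}
Choose a countable $A^0\sbb C$ with $d(b/A^0)=d(b/C)$, and put $A^{n+1}=\cl(A^nb)\cap C$. Lemma \ref{dim} applies to $A_0=\bigcup_nA^n$. For larger $A$, use Remark \ref{mono}.
\end{proof}

\section{The theory $T$ and the transfer theorem}\label{theory}

Fix $T_0$ and $\varphi_0(x_0;y_0)$. After Morleyizing, we may assume that $T_0$ has quantifier elimination in a relational language, and that $\varphi_0$ is atomic.

\begin{dfn}
A \emph{labelled frame} $A$ is an admissible frame together with the following data for each block $c$:
\begin{enumerate}
\item a substructure $A_c$ of a model of $T_0$, called the \emph{fiber} over $c$;
\item for each point $u$ on $c$, a tuple $\ell_c(u)$ from $A_c$, called its \emph{label}, of length $|x_0|$ if $u\in P$ and of length $|y_0|$ if $u\in Q$.
\end{enumerate}
We require that for all $u\in P$ and $v\in Q$ lying on $c$,
\begin{equation}\label{edge}
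E(u,v)\iff A_c\vDash\varphi_0(\ell_c(u);\ell_c(v)).
\end{equation}
\end{dfn}

We view a labelled frame as a first-order structure with one more sort, the disjoint union of the fibers. A \emph{closed substructure} consists of a closed set of points and blocks, together with subsets of the fibers over these blocks that contain the labels of these points. Every set $X$ lies in a smallest closed substructure, again written $\cl(X)$, whose size is bounded in terms of $|X|$ if $X$ is finite. When we apply $d$ or the word ``free'' to subsets of a labelled frame, we refer to the underlying points and blocks, a fiber element standing for its block.

\begin{rmk}\label{LAP}
Let $A$ be a closed substructure of labelled frames $B$ and $C$. For each block $c$ of $A$, choose embeddings of $B_c$ and $C_c$ over $A_c$ into a common model of $T_0$; these exist by quantifier elimination. Form the amalgam of the two frames over $A$ whose crossing edges are given by \eqref{edge}. This is unambiguous, because a crossing pair of points lies on at most one block. By Lemma \ref{AP} the result is a labelled frame in which $B$ and $C$ are closed.
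\end{rmk}

\begin{prop}\label{T}
There is a complete theory $T$ whose models are labelled frames with all fibers models of $T_0$, and whose monster model $\CM$ satisfies the following.
\begin{enumerate}
\item If $A\sbb\CM$ is a closed substructure and $A$ is closed in a labelled frame $B$, then $B$ embeds into $\CM$ over $A$ with closed image.
\item Every isomorphism between closed substructures of $\CM$ is elementary.
\item $\cl(X)\sbb\acl(X)$ for all $X$, and for each $n$ the value of $d$ on $n$-tuples is definable and has finitely many possibilities.
\end{enumerate}
If $T_0$ is $\og$-categorical, then so is $T$.
\end{prop}

\begin{proof}
Call a labelled frame \emph{rich} if it satisfies (1) for all finite $A$ and $B$. By \eqref{crit}, the union of a chain of labelled frames, each closed in the later ones, is a labelled frame in which all of them are closed. So repeated use of Remark \ref{LAP} yields a rich labelled frame $N$. Its fibers are models of $T_0$, by quantifier elimination. Let $T$ be the theory of $N$. Being a labelled frame is a first-order condition. By the bound in Lemma \ref{closure}(2), so is being a closed set of $n$ points and blocks, and (3) follows.

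We check that every $\og$-saturated model $N'$ of $T$ is rich. Let $A\sbb N'$ and $B$ be finite and as in (1). For each block $c$ of $B$, let $\theta_c(z_c,z'_c)$ be a finite part of the diagram of $B_c$, where $z_c$ stands for the elements of $A_c$ and $z'_c$ for the others. We may assume that $\theta_c$ decides all equalities and all instances of $\varphi_0$. Consider the sentence saying:
\begin{quote}
every closed copy of the frame of $A$, with fiber elements $z_c$ that serve as labels in the same way as in $A$ and satisfy $\exists z'_c\,\theta_c$ in their fibers, extends to a closed copy of the frame of $B$, with fiber elements that serve as labels in the same way as in $B$ and satisfy all the $\theta_c$.
\end{quote}
This sentence holds in $N$. Indeed, witnesses for the existential quantifiers, together with the fibers $B_c$ for $c\notin A$, define a finite labelled frame to which richness applies. So it holds in $N'$. Its hypothesis is true of $A$, by quantifier elimination in $T_0$. By saturation, $N'$ is rich.

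It follows that the isomorphisms between finite closed substructures of $\CM$ form a back-and-forth system, which gives (2). Part (1) follows by compactness, since any finite part of $B$ lies in a finite closed $B_1\sbb B$, and $B_1\cap A$ is closed. If $T_0$ is $\og$-categorical, then the closure of an $n$-tuple has finitely many possible isomorphism types, so $T$ is $\og$-categorical by (2).
\end{proof}

From now on $\CM$ is the monster model of $T$. Models of $T$ are closed in $\CM$, by (3). We write $\tp_0$ for types in the language of $T_0$, computed in a fiber. The next lemma reduces amalgamation problems in $T$ to amalgamation problems in $T_0$.

\begin{lem}\label{reduce}
Let $A$ be a closed substructure. For $i\in I$, let $B_i,C_i\supseteq A$ be closed substructures that are free over $A$. Suppose that the $B_i$ are enumerated so as to have the same type over $A$, and that $\bigcup_i\tp_0((B_i)_c/(C_i)_c)$ is consistent for every block $c$ of $A$. Then $\bigcup_i\tp(B_i/C_i)$ is consistent.
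\end{lem}

\begin{proof}
Let $C=\cl(\bigcup_iC_i)$, and let $B$ be an abstract copy of the $B_i$ over $A$. For each block $c$ of $A$, amalgamate $B_c$ with $C_c$ so that $B_c$ realizes the given union of types. Form the amalgam of Remark \ref{LAP} and embed it into $\CM$ over $C$ with closed image. By Lemma \ref{AP}, each $B\cup C_i$ is then a closed substructure, and so is $B_i\cup C_i$ by assumption. The natural map between them is an isomorphism on the fibers. It preserves crossing edges, because on both sides these lie on blocks of $A$ and are determined by \eqref{edge}. So it is an isomorphism, and hence elementary.
\end{proof}

\begin{lem}\label{coheir}
Suppose $a$ and $b$ are coheir independent over a model $M$. Then $\cl(Ma)$ and $\cl(Mb)$ are free over $M$. For each block $c$ of $M$, their fibers over $c$ are coheir independent over the model $M_c$ of $T_0$.
\end{lem}

\begin{proof}
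Say $\tp(\cl(Ma)/\cl(Mb))$ is finitely satisfiable in $M$. The statement about fibers is immediate, and so is $\cl(Ma)\cap\cl(Mb)=M$. Let $a'$ be a finite tuple from $\cl(Ma)$. The value of $d(b/a')$ is expressed by a formula in $a'$ and $b$, so $d(b/a')=d(b/m)\geq d(b/M)$ for some $m$ in $M$. Hence $d(b/\cl(Ma))=d(b/M)$, and Lemma \ref{dim} applies.
\end{proof}

\begin{thm}[transfer theorem]\label{transfer}
Each of the properties TP, TP$_1$, TP$_2$ and SOP$_n$ $(n\geq3)$ holds in $T$ iff it holds in $T_0$.
\end{thm}

\begin{proof}
Each fiber of $\CM$ is a definable model of $T_0$, so $T$ has whichever of these properties $T_0$ has. We prove the converses.

\ms

\nin\underline{Case 1} ($T_0$ is simple). Let $a$ be a finite tuple and $C$ a model. Take a countable closed substructure $A_0\sbb C$ as in Lemma \ref{local}. For each of its countably many blocks $c$, the set $\cl(A_0a)_c$ is countable. So its type over $C_c$ does not divide, in $T_0$, over some subset of $C_c$ of size $\leq|T_0|$. Let $A$ be obtained from $A_0$ by adding all these subsets, and let $B=\cl(Aa)$. Then $|A|\leq|T|$, the sets $B$ and $C$ are free over $A$, and $\tp_0(B_c/C_c)$ does not divide over $A_c$ for any block $c$ of $A$.

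Let $(C_i)_{i<\og}$ be an $A$-indiscernible sequence with $C_0=C$, and choose $B_i$ with $B_iC_i\equiv_ABC$. For each block $c$ of $A$, the sequence $((C_i)_c)_{i<\og}$ is $A_c$-indiscernible in $T_0$. So the hypothesis of Lemma \ref{reduce} holds, and $\bigcup_i\tp(B_i/C_i)$ is consistent. Thus $\tp(a/C)$ does not divide over $A$, and $T$ is simple.

\ms

\nin\underline{Case 2} ($T_0$ is NSOP$_1$). Let $M$ be a model and $a_0b_0\equiv_Ma_1b_1$, with the three pairs of Fact \ref{CR} coheir independent over $M$. Put $B_i=\cl(Ma_i)$ and $C_i=\cl(Mb_i)$, enumerated so that $B_0C_0\equiv_MB_1C_1$. By Lemma \ref{coheir}, $B_i$ and $C_i$ are free over $M$. By the same lemma and Fact \ref{KR}(1), for each block $c$ of $M$ the pairs
\[ ((B_0)_c,(C_0)_c),\qquad((B_1)_c,(C_1)_c),\qquad((C_0)_c,(C_1)_c) \]
are Kim-independent over $M_c$ in $T_0$. Fact \ref{KR}(2) now gives the hypothesis of Lemma \ref{reduce}. So $\tp(a_0/Mb_0)\cup\tp(a_1/Mb_1)$ is consistent, and $T$ is NSOP$_1$ by Fact \ref{CR}.

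\ms

\nin\underline{Case 3} ($T_0$ is NTP$_2$). Suppose that $\varphi(x;y)$ has TP$_2$ in $T$, with $|T|^+$ mutually indiscernible rows $(b_{ij})_{j<\og}$. Let $a$ satisfy every $\varphi(x;b_{i0})$, and let $C$ be the closure of the array. By Lemma \ref{local} there is a set of countably many rows, with closure $A$, such that $B=\cl(Aa)$ and $C$ are free over $A$. Discard these rows. For the others put $C_{ij}=\cl(Ab_{ij})$, enumerated so that the rows $(C_{ij})_{j<\og}$ are mutually indiscernible over $A$. By Remark \ref{mono}, $B$ and $C_{i0}$ are free over $A$.

For a block $c$ of $A$, call a row $i$ \emph{bad for $c$} if the translates of $\tp_0(B_c/(C_{i0})_c)$ along the sequence $((C_{ij})_c)_{j<\og}$ are jointly inconsistent. At most $|T|$ rows are bad for $c$. Otherwise, as $B_c$ is countable, infinitely many rows would be bad because of the same formula of $T_0$, the same finite tuple from $B_c$, and the same degree of inconsistency. By mutual indiscernibility, $T_0$ would then have TP$_2$. So some row $i$ is bad for no block of $A$. Choose $B_j$ with $B_jC_{ij}\equiv_ABC_{i0}$. By Lemma \ref{reduce}, $\{\varphi(x;b_{ij})\mid j<\og\}$ is consistent, a contradiction.

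\ms

\nin\underline{Case 4} ($T_0$ is NSOP$_n$). Let $(a_i)_{i<\og}$ be indiscernible. Choose a model $M$ over which it is a Morley sequence in a coheir, and enumerate $B_i=\cl(Ma_i)$ so as to get an $M$-indiscernible sequence. By Lemma \ref{coheir}, $B_0$ and $B_1$ are free over $M$. For each block $c$ of $M$, NSOP$_n$ gives an $n$-cycle for the type of $((B_0)_c,(B_1)_c)$ over $M_c$ in $T_0$. Amalgamate $n$ copies of $B_0$ over $M$, using these cycles in the fibers, and embed the result into $\CM$ over $M$ with closed image. By Lemma \ref{AP} the union of two consecutive copies is closed, and by \eqref{edge} it is isomorphic to $B_0\cup B_1$. So the copies form an $n$-cycle for $\tp(B_0B_1)$.
\end{proof}

Part (1) of Theorem \ref{main} is now proved.

\section{Applications}\label{apps}

Fix a model $M$ of $T$. The frame consisting of one edge $\{a,b\}$, with $a\in P$ and $b\in Q$, is admissible, and each of its points is closed in it. Amalgamate it with $M$ over $\emptyset$, and embed the amalgam into $\CM$ over $M$ with closed image. Thus $E(a,b)$ holds, there are no edges or incidences between $\{a,b\}$ and $M$, and both $Z\cup\{a,b\}$ and $Z\cup\{b\}$ are closed for every closed $Z\sbb M$.

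\begin{lem}\label{divides}
The formula $E(x,b)$ Kim-divides over $M$.
\end{lem}

\begin{proof}
Let $(b^j)_{j<\og}$ be a Morley sequence in a coheir of $\tp(b/M)$. By Lemma \ref{coheir} and induction, $M\cup\{b^j\mid j<150\}$ is closed. It is an amalgam of $M$ and $\{b^j\mid j<150\}$ over $\emptyset$, so the latter set is closed as well. It contains no blocks. By Lemma \ref{outside}(2), its points have no common neighbor.
\end{proof}

\begin{thm}\label{pattern}
Let $\varphi(x;y)$ be an $L(M)$-formula such that $\vDash\varphi(a;b)$ and $\varphi(x;b)$ divides over $M$. There is $k<\og$ with the following property. For every $M_0\vDash T_0$ and every family $(\beta_i)_{i\in I}$ of $|y_0|$-tuples from $M_0$, there are points $b_i\in Q$ for $i\in I$, and $a_\alpha\in P$ for $\alpha\in M_0^{|x_0|}$, such that:
\begin{enumerate}
\item $\vDash\varphi(a_\alpha;b_i)$ iff $M_0\vDash\varphi_0(\alpha;\beta_i)$;
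\item for every $a'\in P$, the set $\{i\mid\ \vDash\varphi(a';b_i)\}$ is the union of a set of size $\leq k$ and a set $J$ for which $\{\varphi_0(x_0;\beta_i)\mid i\in J\}$ is consistent.
\end{enumerate}
\end{thm}

\begin{proof}
Let $Z\sbb M$ be a finite closed substructure containing the parameters of $\varphi$. Say that a point $b'\in Q$ is \emph{loose} over a closed set $X$ if $b'\notin X$, the set $X\cup\{b'\}$ is closed, and there is no edge or incidence between $b'$ and $X$.

\begin{clm}\label{loose}
If $b'$ is loose over $X=\cl(Za')$, then $\vDash\neg\varphi(a';b')$.
\end{clm}

\textit{Proof of Claim \ref{loose}}. Let $(b^j)_{j<\og}$ be an $M$-indiscernible sequence in $\tp(b/M)$ along which the instances of $\varphi$ are inconsistent, and let $C=\cl(M\cup\{b^j\mid j<\og\})$. Amalgamate a copy $X^*$ of $X$ with $C$ over $Z$, and embed the amalgam into $\CM$ over $C$ with closed image. Each $Z\cup\{b^j\}$ is closed, so $X^*\cup\{b^j\}$ is closed by Lemma \ref{AP}. Since $b^j$ lies on no block of $Z$, it is loose over $X^*$. So $X^*b^j\equiv_ZXb'$ for all $j$. If $\varphi(a';b')$ held, the copy of $a'$ in $X^*$ would satisfy every $\varphi(x;b^j)$. This proves the claim.

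\ms

Let $H$ be the labelled frame with a single block $c$, with fiber $M_0$, and with distinct points $a_\alpha$ and $b_i$ lying on $c$ and labelled by $\alpha$ and $\beta_i$. Its edges are given by \eqref{edge}. A subset of $H$ consisting of $c$ and $m$ points has predimension $250+m(\xi-100)$, whatever its edges are. A full subset without $c$ has at most two points. So $H$ is admissible, every set of points and blocks containing $c$ is closed in $H$, and so is every set of at most two points. Amalgamate $H$ with $Z$ over $\emptyset$, and embed the amalgam into $\CM$ over $Z$ with closed image.

The sets $Z\cup\{a_\alpha\}$ and $Z\cup\{a_\alpha,b_i\}$ are closed substructures. If $\varphi_0(\alpha;\beta_i)$ holds, then the latter is isomorphic to $Z\cup\{a,b\}$ over $Z$, so $\vDash\varphi(a_\alpha;b_i)$. Otherwise $b_i$ is loose over $Z\cup\{a_\alpha\}$, and Claim \ref{loose} applies. This proves (1).

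For (2), fix $a'\in P$. From here on we consider only points and blocks. Put
\[ X=\cl(Za'),\qquad W=\cl(Za'c),\qquad\gamma_i=(\xi-100)-d(b_i/W). \]
We have $d(c/Z)=250$, and $d(a'/Y)\leq\xi$ for all $Y$. For finite $I_0\sbb I$, write $b_{I_0}=\{b_i\mid i\in I_0\}$. Then $d(b_{I_0}/Zc)=|I_0|(\xi-100)$. So each $\gamma_i$ is non-negative, and
\[ \sum_{i\in I_0}\gamma_i\ \leq\ d(b_{I_0}/Zc)-d(b_{I_0}/W)\ =\ d(a'/Zc)-d(a'/Zcb_{I_0})\ \leq\ \xi. \]
By Proposition \ref{T}(3), the $\gamma_i$ lie in a finite set that depends only on $|Z|$. Hence there is a number $k$, depending only on $|Z|$, such that $\gamma_i=0$ for all but at most $k$ indices $i$.

Let $U$ be the set of points $u\in W$ that lie on $c$ and satisfy $d(u/X)<1$.

\begin{clm}\label{one}
$c\notin X$, and $U$ has at most one element.
\end{clm}

\textit{Proof of Claim \ref{one}}. We have $c\notin X$ because $d(c/Z)=250>\xi$. Suppose that $u,u'\in U$ are distinct. The set $\{u,u',c\}$ is full, and $\delta(\{u,u',c\})-\delta(\{u,u'\})\leq51$. Proposition \ref{key}, applied to $\cl(Xuu')$ and this set, shows that $d(c/Xuu')\leq51$. But then
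\[ 250=d(c/Z)\leq d(a'/Z)+d(u/X)+d(u'/X)+51<\xi+53, \]
which is false. This proves the claim.

\begin{clm}\label{generic}
If $\gamma_i=0$ and $b_i$ has no neighbor in $U$, then $b_i$ is loose over $X$.
\end{clm}

\textit{Proof of Claim \ref{generic}}. Since $d(b_i/W)=\xi-100>0$, we have $b_i\notin W$. Apply Proposition \ref{key} to $W$ and the full set $Z\cup\{c,b_i\}$. It gives
\[ \xi-100\ \leq\ \delta\big((Wb_i)^+\big)-\delta(W)\ \leq\ \xi-100-(\iota+\kappa+\nu). \]
So $W\cup\{b_i\}$ is closed, $c$ is the only block of $W$ through $b_i$, and every neighbor of $b_i$ in $W$ lies on $c$. Points of $X$ that lie on $c$ belong to $U$. By Claim \ref{one}, it follows that $X\cup\{b_i\}$ is full, and that there is no edge or incidence between $b_i$ and $X$. In particular $\delta(Xb_i)=\delta(X)+\xi$.

It remains to check that $\delta(Y)\geq\delta(X)+\xi$ for every full $Y$ with $X\cup\{b_i\}\sbb Y\sbb W\cup\{b_i\}$. The set $Y_0=Y\sm\{b_i\}$ is full. If $c\in Y$, then
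\[ \delta(Y)=\delta(Y_0)+\xi-100\geq\delta(Z)+250+\xi-100\geq\delta(X)+150>\delta(X)+\xi. \]
If $c\notin Y$, then at most two points of $Y$ lie on $c$, so $b_i$ has at most one neighbor in $Y_0$. If it has none, then $\delta(Y)=\delta(Y_0)+\xi\geq\delta(X)+\xi$. If it has one, say $u$, then $u\notin U$. So $\delta(Y_0)\geq\delta(X)+1$, and $\delta(Y)=\delta(Y_0)+\xi-1\geq\delta(X)+\xi$. This proves the claim.

\ms

Let $J$ be the set of $i$ such that $\gamma_i=0$ and $\vDash\varphi(a';b_i)$. By Claims \ref{loose} and \ref{generic}, each $b_i$ with $i\in J$ has a neighbor in $U$. By Claim \ref{one}, this is the same point $u$ for all $i\in J$. By \eqref{edge}, the label $\ell_c(u)$ satisfies $\varphi_0(x_0;\beta_i)$ for all $i\in J$. This completes the proof of (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is contained in Proposition \ref{T} and Theorem \ref{transfer}. For part (2), take $a,b$ as above. By Lemma \ref{divides}, $\tp(a/Mb)$ Kim-divides over $M$. Given $\varphi$, let $k$ be as in Theorem \ref{pattern}. Given a family $(\beta_i)_{i\in I}$, apply that theorem to the family in which each $\beta_i$ is repeated $k+1$ times. We obtain points $b_{i,j}$ for $i\in I$ and $j\leq k$. Put $\psi_i(x)=\bigwedge_{j\leq k}\varphi(x;b_{i,j})$, and let $J\sbb I$ be finite. If $\{\varphi_0(x_0;\beta_i)\mid i\in J\}$ is consistent, then it is realized by some $\alpha$ in $M_0$, and $a_\alpha$ satisfies $\psi_i$ for all $i\in J$. Conversely, suppose $a'$ satisfies these $\psi_i$. At most $k$ indices are exceptional in Theorem \ref{pattern}(2), so for each $i\in J$ some $(i,j)$ is not. Hence $\{\varphi_0(x_0;\beta_i)\mid i\in J\}$ is consistent. The case of infinite $J$ follows by compactness.
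\end{proof}

For several properties no conjunction is needed. Recall that a formula is \emph{low} if there is $r$ such that its instances along any indiscernible sequence are either consistent or $r$-inconsistent.

\begin{cor}\label{inherit}
Let $\varphi$ and $k$ be as in Theorem \ref{pattern}.
\begin{enumerate}
\item If $\varphi_0$ has $r$-TP (resp. $r$-TP$_2$), then $\varphi$ has $(r+k)$-TP (resp. $(r+k)$-TP$_2$).
\item If $\varphi_0$ has the order property or the independence property, then so does $\varphi$.
\item If $\varphi_0$ is not low, then neither is $\varphi$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (2) follows from Theorem \ref{pattern}(1). That theorem also turns consistent families of instances of $\varphi_0$ into consistent families of instances of $\varphi$, and $r$-inconsistent families into $(r+k)$-inconsistent ones. This gives (1). It gives (3) after extracting indiscernible sequences.
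\end{proof}

\begin{cor}\label{false}
Conjecture \ref{skf} is false. There is an $\og$-categorical NSOP$_1$ theory in which, over every model $M$, some type $\tp(a/Mb)$ Kim-forks, and every $L(M)$-formula $\varphi(x;y)$ witnessing this has $r$-TP$_2$ for some $r$.
\end{cor}

\begin{proof}
Let $T_0$ be the theory $T^*_{\mathrm{feq}}$ of a generic family of equivalence relations $x\sim_zy$. It is $\og$-categorical and NSOP$_1$ \cite{cr16}, and the formula $\varphi_0(x;y,z)=(x\sim_zy)$ has $2$-TP$_2$. The resulting theory $T$ is $\og$-categorical and NSOP$_1$ by Theorem \ref{main}(1). If $\varphi(x;b)\in\tp(a/Mb)$ Kim-forks over $M$, then it divides over $M$ by Fact \ref{KR}(1). So Corollary \ref{inherit}(1) applies.
\end{proof}

Finally, we record what happens in the other two classes. In both, forking over models is the same as dividing \cite{ck12}. When $T_0$ is the random graph, Corollary \ref{inherit}(2) gives another proof of the theorem of Freitag and Mutchnik \cite{fm26}. The following are stronger failures.

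\begin{cor}
\
\begin{enumerate}
\item There is a simple theory with an instance of forking over a model $M$ that is witnessed by no low $L(M)$-formula.
\item There is an $\og$-categorical NTP$_2$ theory with an instance of forking over a model $M$ such that every $L(M)$-formula witnessing it has both the tree property and the independence property.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), let $T_0$ be Casanovas' simple theory that is not low \cite{ca99}, and let $\varphi_0$ be a formula of it that is not low. For (2), let $T_0$ be the theory of the disjoint union of $(\mathbb{Q},<)$ and the random graph with edge relation $R$. This theory is $\og$-categorical and NTP$_2$. Let $\varphi_0(x_1,x_2;y_1,y_2,y_3)$ be $y_1<x_1<y_2\wedge R(x_2,y_3)$. In both cases apply Theorem \ref{main}(1), Lemma \ref{divides} and Corollary \ref{inherit}.
\end{proof}

\section{Appendix}

Here we prove Lemma \ref{xi}, Lemma \ref{outside} and Proposition \ref{key}. Nothing from section \ref{frames} is used except the definitions. The first argument is Hrushovski's choice of an irrational weight by Baire category \cite{hr88,wa94}.

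\begin{proof}[Proof of Lemma \ref{xi}]
For a real number $\xi$, let $\eta_\xi(N)$ be the least positive number of the form $p\xi+q$, where $p,q$ are integers and $0\leq p\leq N$. It is at most $1$ and non-increasing in $N$.

Let $s/t$ be a rational number, with $t\geq1$, and let $K\geq1$. Suppose $0<s/t-\xi<2^{-K-1}/t$. For $1\leq p\leq2^K$, the number $p\xi$ lies below a multiple of $1/t$ by less than $1/2t$, so its fractional part exceeds $1/2t$. Hence $\sum_{j=1}^K\eta_\xi(2^j)\geq K/2t$. It follows that for each $m$, the set of $\xi$ with $\sum_j\eta_\xi(2^j)>m$ contains a dense open set. So there is an irrational $\xi\in(149,150)$ for which this series diverges.

Put $f(0)=0$, and for $N\geq1$ put
\[ f(N)=\sum_{j=1}^{\lfloor\log_2N\rfloor}\eta_\xi(2^{j+1}). \]
Then $f$ is unbounded and non-decreasing, $0\leq f(N)\leq N$, and $f(2N)-f(N)\leq\eta_\xi(2N)$.
\end{proof}

For the rest of the Appendix we work in an admissible frame. For a finite set $\CF$ of blocks and a point $u$, let $m_\CF(u)$ be the number of blocks of $\CF$ on which $u$ lies. We write $[r]_+=\max(r,0)$. An edge on several blocks contributes positively to $\delta$. The following lemma says that these contributions are small compared with the cost of the incidences involved.

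\begin{lem}\label{sparse}
\
\begin{enumerate}
\item For every finite set $\CF$ of blocks and every finite set $U$ of points,
\[ \sum_{u\in U}[m_\CF(u)-1]_+\leq10\,|\CF|. \]
\item Let $Y$ be finite and full, and let $v\notin Y$ be a point lying on exactly $m$ blocks of $Y$. Let $e$ be the number of neighbors of $v$ in $Y$ that share no block of $Y$ with $v$. Then
\[ \delta\big((Yv)^+\big)-\delta(Y)\leq\xi-90m-e. \]
If $m\geq2$, the right-hand side is at most $-30(m-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The last sentence holds because $\xi<150$. We prove (1) and (2) together, by induction on the number $n$ of points in $U$ and in $Y$ respectively.

\ms

\nin\underline{Step 1}. Suppose (1) holds for sets of $n$ points. We prove (2) when $Y$ has $n$ points. Let $\CF$ be the set of the $m$ blocks of $Y$ through $v$. An edge from $v$ to $u\in Y$, together with its flags in $Yv$, contributes $m_\CF(u)-1$. So
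\[ \delta(Yv)-\delta(Y)\leq\xi-100m-e+\sum_{u\in Y}[m_\CF(u)-1]_+\leq\xi-90m-e. \]
A block of $(Yv)^+\sm Yv$ has at most two points in $Y$, and hence exactly three in $Yv$. These span at most two edges. So adding such a block changes $\delta$ by at most $250-300+2<0$.

\ms

\nin\underline{Step 2}. Suppose (2) holds when $Y$ has fewer than $n$ points. We prove (1) for $U=\{u_0,\ldots,u_{n-1}\}$. We may discard the points with $m_\CF(u_i)\leq1$. Put $Y_0=\CF$ and $Y_{i+1}=(Y_iu_i)^+$. The point $u_i$ lies on at least $m_\CF(u_i)\geq2$ blocks of $Y_i$. So (2) gives
\[ 0\leq\delta(Y_n)\leq250\,|\CF|-30\sum_{i<n}(m_\CF(u_i)-1), \]
and (1) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{outside}]
Apply Lemma \ref{sparse}(2) with $Y=A$. Since $A$ is closed, $\xi-90m-e\geq0$. So $m\leq1$ and $e\leq149$.
\end{proof}

\begin{lem}\label{eight}
Let $A$ be finite and closed, and let $c\notin A$ be a block. At most eight points outside $A$ lie both on $c$ and on a block of $A$.
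\end{lem}

\begin{proof}
The set $A\cup\{c\}$ is full. Since at most two points of $A$ lie on $c$, we have $\delta(Ac)\leq\delta(A)+250$. Suppose there were nine such points. Add them one at a time, passing to the full set after each addition. Each of them lies on at least two blocks that are already present, so by Lemma \ref{sparse}(2) each step lowers $\delta$ by at least $30$. We reach a full superset of $A$ with predimension at most $\delta(A)-20$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
A block of $(AX)^+\sm AX$ has at most two points in $A$ and at most two in $X$. So it has three or four points in $AX$, spanning at most four edges, and adding it lowers $\delta$ by more than $1$. Thus $\delta((AX)^+)\leq\delta(AX)-\nu$. It remains to bound
\[ \Delta=\delta(AX)-\delta(A)-\delta(X)+\delta(A\cap X). \]
This is the total contribution of those incidences, edges and flags of $AX$ that are contained in neither $A$ nor $X$. They are of three kinds.

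\ms

(a) \emph{Crossing incidences.} These contribute $-100\iota$.

\ms

(b) \emph{Flags whose edge is not crossing.} Suppose the edge of such a flag is contained in $X$. Then its block $c$ is in $A\sm X$, and one end of the edge is in $X\sm A$. This end forms a crossing incidence with $c$. Since $X$ is full, at most two points of $X$ lie on $c$, so $c$ carries only one flag of this kind. The case of an edge contained in $A$ is symmetric. So these flags contribute at most $\iota$.

\ms

(c) \emph{Crossing edges and their flags.} A crossing edge that lies on exactly $m$ blocks of $AX$ contributes $m-1$. Those with $m=0$ contribute $-\kappa$ in total. To bound the others, fix a point $v\in A\sm X$, and let $\CF_v$ be the set of blocks of $X\sm A$ through $v$. The pairs $(v,c)$ with $c\in\CF_v$ are crossing incidences, so $\sum_v|\CF_v|\leq\iota$. A point $u\in X\sm A$ lies on at most one block of $A$, by Lemma \ref{outside}(1). So the edge between $v$ and $u$, if there is one, contributes at most
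\[ [m_{\CF_v}(u)-1]_++\varepsilon_v(u), \]
where $\varepsilon_v(u)=1$ if $u$ lies both on a block of $A$ and on a block of $\CF_v$, and $\varepsilon_v(u)=0$ otherwise. By Lemmas \ref{sparse}(1) and \ref{eight}, the sum of these terms over $u$ is at most $10|\CF_v|+8|\CF_v|$. So crossing edges and their flags contribute at most $18\iota-\kappa$.

\ms

Altogether $\Delta\leq-100\iota+\iota+18\iota-\kappa\leq-\iota-\kappa$. This completes the proof.
\end{proof}

\end{document}
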